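\documentclass[10pt,a4paper]{article}
\usepackage[hmargin=35mm,vmargin=35mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\widetilde{W}}
\newcommand{\eps}{\varepsilon}

\title{Cliques in rank-1 random graphs:\\a short proof of two-point concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogerd, Castro, and van der Hofstad proved that the clique number of a rank-1
inhomogeneous random graph takes, with high probability, one of two specified
consecutive values. We give a short, self-contained proof. It rests on one
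inequality, valid for all graph sizes and clique sizes, which bounds the
probability of having no clique of a given size in terms of the expected number
of such cliques. For weights bounded away from the scaling, the proof also
shows exactly when the conclusion of the theorem holds.
\end{abstract}

\section{Introduction}
A clique is a set of pairwise adjacent vertices, and the clique number
$\omega(G)$ is the maximum size of a clique in $G$. For the
Erd\H{o}s--R\'enyi random graph with constant edge probability, its first order
behavior was found by Grimmett and McDiarmid \cite{GM} and by Matula
\cite{M72,M76}. Matula, and independently Bollob\'as and Erd\H{o}s \cite{BE},
showed that it is concentrated on two consecutive integers.

Bogerd, Castro, and van der Hofstad \cite{BCH} extended this to \emph{rank-1}
random graphs, in which the probability of an edge is the product of random
weights attached to its endpoints. Their theorem covers dense, intermediate and
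sparse graphs. Its proof is considerably longer than the classical one, because
each way in which two cliques can overlap brings in a different moment of the
weights. The purpose of this paper is to show that all overlaps can be handled
at once, without asymptotic estimates.

\paragraph{Related work.}
For dense graphs sampled from a graphon, the order of the clique number was
studied by Dole\v{z}al, Hladk\'y, and M\'ath\'e \cite{DHM} and by McKinley
\cite{McK}. Janson, {\L}uczak, and Norros \cite{JLN} treated power-law weights,
and Bogerd \cite{B} considered quasi-cliques. In the homogeneous setting,
Akhmejanova and Kozhevnikov \cite{AK} recently proved two-point concentration
for many classes of induced subgraphs. For the rank-1 theorem, the only proof we
know of is the one in \cite{BCH}.

\paragraph{Our contribution.}
As in \cite{M76,BE,BCH}, we use the first and second moment methods. The
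simplification is in the second moment. If the rescaled weights are at most
$q<1$, then pairs of $r$-cliques with $k$ common vertices contribute at most
\[
  \frac{\binom rk^2 q^{k(r-k)}}{\binom nk m^k}
\]
to the relative variance, where $m$ is a single moment of the weights that does
not depend on $k$. The numerators have a sum that is bounded in terms of $q$
alone. The denominators are unimodal in $k$, and the last one is the expected
number of $r$-cliques. It follows that $r$-cliques exist with high probability
whenever their expected number diverges, whether or not $r$ is bounded. The
theorem is then a first moment calculation.

We also clarify one hypothesis. The second assumption of \cite{BCH} has to be
read along subsequences, which is how it is used there. We show by example that
the theorem is false otherwise, and that our proof applies in every case where
the first assumption holds and the conclusion is true.

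\section{Main results}
Let $W$ be a non-negative random variable with $\P(W>0)>0$, the \emph{weight},
and let $\lambda_n>0$ be a deterministic sequence, the \emph{scaling}. The graph
$G_n\sim\mathbb{G}(n;W,\lambda_n)$ has vertex set $[n]=\{1,\dots,n\}$. Its
vertices carry independent copies $W_1,\dots,W_n$ of $W$. Given these, each pair
$\{i,j\}$ is an edge independently, with probability
$\min\{W_iW_j/\lambda_n^2,\,1\}$. We write $M_n=\max_{i\in[n]}W_i$ and use the
convention $0^0=1$. Limits are as $n\to\infty$.

\subsection{The clique number}
There are two hypotheses, both on the largest weight.

\begin{assumption}\label{ass:1}
For some $\delta>0$ we have $\P\bigl(M_n\le\lambda_n/(1+\delta)\bigr)\to1$.
\end{assumption}

\begin{assumption}\label{ass:2}
Along any subsequence on which $\liminf\log(\lambda_n)/\log(n)>0$, we have
$\P\bigl(M_n\le\lambda_n/(1+\eta)\bigr)\to1$ for every $\eta>0$. In other words,
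$M_n/\lambda_n\to0$ in probability along that subsequence.
\end{assumption}

These are the assumptions of \cite{BCH}, with the reference to subsequences made
explicit (see Section~\ref{sec:discussion}). The restriction
$\lambda_n=O(\sqrt n)$ imposed there will not be needed. Fix $\delta$ as in
Assumption~\ref{ass:1}, put $q=1/(1+\delta)$, and let $\wt$ have the law of $W$
conditioned on $W\le q\lambda_n$.

\begin{definition}[Typical clique number \cite{BCH}]\label{def:typical}
With $c_{n,s}=\E[\wt^s]/\E[\wt]^s$, the typical clique number $\omega_n$ is the
real number $r\ge1$ that solves
\begin{equation}\label{eq:original}
  r=\frac{\log(n)-\log(r)+\log(c_{n,r-1})+1}{\log(\lambda_n/\E[\wt])}+1 .
\end{equation}
\end{definition}

It is convenient to rescale. Suppressing the dependence on $n$, set
\[
  X=\wt/\lambda_n\in[0,q],\qquad m(r)=\E[X^{r-1}]\quad\text{for real }r\ge1 .
\]
Since $c_{n,r-1}=m(r)\,(\lambda_n/\E[\wt])^{r-1}$, equation \eqref{eq:original}
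is equivalent to
\begin{equation}\label{eq:typical}
  m(\omega_n)=\frac{\omega_n}{en}.
\end{equation}

\begin{lemma}\label{lem:exists}
Under Assumption~\ref{ass:1}, equation \eqref{eq:typical} has exactly one
solution $\omega_n\ge1$ for all large $n$, and $\omega_n=O(\log n)$.
\end{lemma}

The result that we reprove is \cite[Theorem~1]{BCH}.

\begin{theorem}[Bogerd, Castro, and van der Hofstad]\label{thm:main}
Suppose that Assumptions~\ref{ass:1} and~\ref{ass:2} hold. Then, for every
$\eps>0$,
\begin{equation}\label{eq:main}
  \P\bigl(\lfloor\omega_n-\eps\rfloor\le\omega(G_n)\le
  \lfloor\omega_n+\eps\rfloor\bigr)\to1 .
\end{equation}
\end{theorem}

We deduce it from the following inequality. Its constant does not depend on the
size of the graph, the size of the clique, or the law of the weights.

\begin{lemma}\label{lem:key}
For each $q\in(0,1)$ there is a finite $K=K(q)$ with the following property. Let
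$X$ be any random variable in $[0,q]$ with $\P(X>0)>0$, and let
$H\sim\mathbb{G}(n;X,1)$. Then, for all integers $1\le r\le n$,
\[
  1-\frac{K}{\log(1+\mu_r)}\le\P(\omega(H)\ge r)\le\mu_r,
  \qquad\text{where }\mu_r=\binom nr\E[X^{r-1}]^r .
\]
\end{lemma}

The proof of Theorem~\ref{thm:main} uses just one consequence of
Assumption~\ref{ass:2}, and this consequence is also necessary.

\begin{proposition}\label{prop:exact}
Suppose that Assumption~\ref{ass:1} holds, and let $\eps>0$. Then
\eqref{eq:main} holds if and only if $M_n/\lambda_n\to0$ in probability along
every subsequence on which $\omega_n$ is bounded.
\end{proposition}

\section{Examples}
The first example recovers the classical theorem, and the second explains the
wording of Assumption~\ref{ass:2}. Neither is used in the proofs. The value of
$\omega_n$ for many other weights is worked out in \cite[Section~3]{BCH}.

\subsection{Constant weights}
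Let $W=1$ and $\lambda_n=p^{-1/2}$ with $p\in(0,1)$ fixed, so that $G_n$ is the
Erd\H{o}s--R\'enyi graph. Both assumptions hold, and \eqref{eq:typical} reads
$\omega_n=2\log_{1/p}(en/\omega_n)+1$. Theorem~\ref{thm:main} therefore gives
concentration around Matula's value
\[
  \omega_n=2\log_{1/p}(n)-2\log_{1/p}\log_{1/p}(n)+2\log_{1/p}(e/2)+1+o(1).
\]

\subsection{Weights with widely spaced atoms}\label{sec:counterexample}
For $j\ge1$ let $a_j=2^{j!}$. With $c$ a normalizing constant, define
\[
  \P(W=a_j)=\frac{c}{j\,a_j^2},\qquad
  \lambda_n=2a_j\quad\text{for }a_j^2\le n<a_{j+1}^2 .
\]
This scaling is non-decreasing and at most $2\sqrt n$. For $n$ in the $j$-th
range we have $n\P(W>\lambda_n/2)\le2c/j$, so Assumption~\ref{ass:1} holds with
$\delta=1$. Taking $n=a_{j+1}^2-1$ shows that
$\liminf\log(\lambda_n)/\log(n)=0$. Hence Assumption~\ref{ass:2} would be
vacuously true if it referred only to the full sequence.

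Now take $n=ja_j^2$. Then $\P(W=\lambda_n/2)=c/n$, so
$\P(M_n\ge\lambda_n/2)\ge1-e^{-c}$. Moreover,
\[
  n\,m(4)=(1+o(1))\,\frac{ja_j^2}{(2a_j)^3}\sum_{i\le j}\frac{c\,a_i}{i}
  \longrightarrow\frac c8 .
\]
Since $m$ is decreasing, \eqref{eq:typical} gives
$\omega_n\le\max\{4,\,en\,m(4)\}$, which is bounded along this subsequence. By
Proposition~\ref{prop:exact}, the conclusion \eqref{eq:main} fails for every
$\eps>0$.

\section{Discussion and overview}\label{sec:discussion}

\paragraph{Comparison with the original proof.}
In \cite[Section~5.4]{BCH}, every term of the second moment is estimated by
Stirling's formula and by bounds on two relative moments in terms of $\omega_n$.
The terms are then shown to vanish in three separate ranges of the overlap. For
bounded $\omega_n$, two further lemmas identify its limit, so that both moment
arguments can be run again with a different truncation.

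Here Lemma~\ref{lem:key} replaces the analysis of the overlaps, and it does not
involve $\omega_n$. Because it holds for all $r$, the variance is computed once
and the weights are truncated once. We never need the limit of a bounded
$\omega_n$. The only trace of Stirling's formula is $(r!)^{1/r}\sim r/e$ in the
first moment, which accounts for the constant $e$ in \eqref{eq:typical}.

\paragraph{Ideas from earlier work.}
From \cite{BCH} we keep the conditioning on the largest weight, the count of
degrees in a union of two cliques, and the distinction between diverging and
bounded $\omega_n$. The case $t=q$ of \eqref{eq:decay} below is the substance of
their Lemma~6. The count \eqref{eq:count} is standard; see for instance
\cite[Section~2]{AK}. For Erd\H{o}s--R\'enyi graphs, it is classical that the
extreme overlaps dominate the variance, and that the relative variance of a
fixed subgraph count is governed by the smallest expected count of one of its
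subgraphs \cite[Chapters~3 and~7]{JLR}. Inequality \eqref{eq:variance} is a form
of these principles that allows random weights and is uniform in $r$.

\paragraph{Subsequences in Assumption~\ref{ass:2}.}
In \cite{BCH} this assumption is printed for the full sequence, while the proof
applies it to the subsequences on which $\omega_n$ is bounded (see the opening
of their Section~5.4). The two readings agree unless
\[
  0=\liminf\frac{\log\lambda_n}{\log n}<\limsup\frac{\log\lambda_n}{\log n}.
\]
For such oscillating scalings the full-sequence reading is too weak, by
Section~\ref{sec:counterexample}. Proposition~\ref{prop:exact} decides these
cases too, so no true instance of the printed statement is lost.

\section{Proofs}
The proof of Theorem~\ref{thm:main} occupies
Sections~\ref{sec:exists}--\ref{sec:main}. It uses no result from \cite{BCH}.

\subsection{Proof of Lemma~\ref{lem:exists}: The typical clique number is well
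defined}\label{sec:exists}
By Assumption~\ref{ass:1} we have $\P(W\le q\lambda_n)\to1$, so
$\P(X>0)\to\P(W>0)>0$. Take $n$ so large that $en\,\P(X>0)>1$. The function
$h(r)=en\,m(r)/r$ is strictly decreasing on $[1,\infty)$. By bounded
convergence, it is continuous on $(1,\infty)$ and tends to $en\,\P(X>0)$ as
$r\downarrow1$. Finally, $h(r)\le en\,q^{r-1}$. So $h$ takes the value $1$
exactly once, at a point no larger than $1+\log(en)/\log(1/q)$. \qed

\subsection{Proof of Lemma~\ref{lem:key}: A bound for all clique sizes}
Write $m=\E[X^{r-1}]>0$, and let $N$ be the number of $r$-cliques in $H$. Given
the weights $X_1,\dots,X_n$, a fixed graph $F$ with vertices in $[n]$ is
contained in $H$ with probability $\prod_iX_i^{\deg_F(i)}$. Hence
\begin{equation}\label{eq:degrees}
  \P(F\subseteq H)=\prod_{i\in V(F)}\E\bigl[X^{\deg_F(i)}\bigr].
\end{equation}
In particular $\E[N]=\binom nrm^r=\mu_r$, and the upper bound is Markov's
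inequality.

For the lower bound, let $S,T\subseteq[n]$ be $r$-sets with $|S\cap T|=k$. The
union of the complete graphs on $S$ and $T$ has $2(r-k)$ vertices of degree
$r-1$, and $k$ vertices of degree $(r-1)+(r-k)$. Since $X\le q$, formula
\eqref{eq:degrees} gives
\begin{equation}\label{eq:pair}
  \P(S\text{ and }T\text{ are cliques})
  \le m^{2(r-k)}\bigl(q^{r-k}m\bigr)^k=m^{2r-k}\,q^{k(r-k)} .
\end{equation}
Choosing first $S\cap T$, and then the rest of $S$ and of $T$, we see that the
number of such ordered pairs is at most
\begin{equation}\label{eq:count}
  \binom nk\binom{n-k}{r-k}^2=\binom nr^2\binom rk^2\Big/\binom nk .
\end{equation}
Multiplying \eqref{eq:pair} by \eqref{eq:count} and summing over $0\le k\le r$
bounds $\E[N^2]$. The term $k=0$ equals $\mu_r^2$, so Chebyshev's inequality
yields
\begin{equation}\label{eq:variance}
  \P(N=0)\le\frac{\E[N^2]}{\mu_r^2}-1
  \le\sum_{k=1}^r\frac{\binom rk^2q^{k(r-k)}}{\nu_k},
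  \qquad\text{where }\nu_k=\binom nkm^k .
\end{equation}

\emph{The denominators.} The ratio $\nu_{k+1}/\nu_k=m(n-k)/(k+1)$ decreases in
$k$. So $\nu_1,\dots,\nu_r$ is unimodal, and is smallest at one of its ends:
\[
  \nu_k\ge\min\{\nu_1,\nu_r\}=\min\{nm,\mu_r\}\ge\log(1+\mu_r).
\]
The last step uses $1+\mu_r\le e^{\mu_r}$ and
$1+\mu_r\le1+(nm)^r/r!\le e^{nm}$.

\emph{The numerators.} With $j=\min\{k,r-k\}$ we have $\binom rk\le r^j$ and
$k(r-k)\ge jr/2$. Each $j$ arises from at most two values of $k$, so
\[
  \sum_{k=1}^r\binom rk^2q^{k(r-k)}
  \le2\sum_{j=0}^{\lfloor r/2\rfloor}\bigl(r^2q^{r/2}\bigr)^j .
\]
For all but finitely many $r$ we have $r^2q^{r/2}\le1/2$, and then the
right-hand side is at most $4$. Its supremum $K$ over $r\ge1$ is therefore
finite and depends only on $q$. Now \eqref{eq:variance} gives
$\P(N=0)\le K/\log(1+\mu_r)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}: Two-point
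concentration}\label{sec:main}
Let $r_-=\lfloor\omega_n-\eps\rfloor$ and $r_+=\lfloor\omega_n+\eps\rfloor+1$.
Then $r_-+\eps\le\omega_n\le r_+-\eps$, and $r_+=O(\log n)$ by
Lemma~\ref{lem:exists}. If $r_-<1$, the lower bound in \eqref{eq:main} is
trivial, so statements about $r_-$ below refer only to those $n$ with
$r_-\ge1$.

The event $\{M_n\le q\lambda_n\}$ has probability tending to $1$. Conditionally
on it, the variables $W_i/\lambda_n$ are independent copies of
$X=\wt/\lambda_n$, so $G_n$ has the law $\mathbb{G}(n;X,1)$. By
Lemma~\ref{lem:key}, it suffices to prove that $\mu_r=\binom nr m(r)^r$
satisfies
\begin{equation}\label{eq:goal}
  \mu_{r_+}\to0\qquad\text{and}\qquad\mu_{r_-}\to\infty .
\end{equation}
Every subsequence has a further subsequence on which $\omega_n$ either tends to
infinity or is bounded. So it is enough to prove \eqref{eq:goal} along
subsequences of these two kinds.

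We use two estimates. First, $(n-r)^r\le r!\binom nr\le n^r$ and
\eqref{eq:typical} give
\begin{equation}\label{eq:root}
  \mu_r^{1/r}=(1+o(1))\,\frac{\omega_n}{e\,(r!)^{1/r}}\cdot
  \frac{m(r)}{m(\omega_n)}\qquad\text{for }r=r_\pm .
\end{equation}
Second, splitting the expectation according to whether $X\le t$ gives
\begin{equation}\label{eq:decay}
  m(s)\le t^\eps m(r)+\P(X>t)
  \qquad\text{for real }r\ge1,\ s\ge r+\eps,\ 0<t\le q .
\end{equation}
We apply this with $(r,s)=(\omega_n,r_+)$ and with $(r,s)=(r_-,\omega_n)$.

\subsubsection{Diverging typical clique number}
Suppose that $\omega_n\to\infty$. Since $(r!)^{1/r}\sim r/e$, the first fraction
in \eqref{eq:root} tends to $1$. Take $t=q$ in \eqref{eq:decay}, so that
$\P(X>t)=0$. Then
\[
  \mu_{r_+}\le\bigl(q^{\eps}+o(1)\bigr)^{r_+}\to0
  \qquad\text{and}\qquad
  \mu_{r_-}\ge\bigl(q^{-\eps}-o(1)\bigr)^{r_-}\to\infty .
\]

\subsubsection{Bounded typical clique number}
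Suppose that $\omega_n\le L$, and fix $a>0$ with $\P(W\ge a)>0$. By
\eqref{eq:typical},
\[
  \frac{L}{en}\ge m(\omega_n)\ge\E[X^L]
  \ge\Bigl(\frac{a}{\lambda_n}\Bigr)^L\,\P(\wt\ge a).
\]
Since $\P(\wt\ge a)\to\P(W\ge a)$, it follows that
$\liminf\log(\lambda_n)/\log(n)\ge1/L$. Assumption~\ref{ass:2} now gives
\begin{equation}\label{eq:small}
  M_n/\lambda_n\to0\quad\text{in probability}.
\end{equation}

Fix $t\in(0,q]$. By \eqref{eq:small},
\[
  e^{-n\P(X>t)}\ge\P(X\le t)^n\ge\P(M_n\le t\lambda_n)\to1 .
\]
So $\P(X>t)=o(1/n)$, which is $o(m(\omega_n))$ because $m(\omega_n)\ge1/(en)$.
Thus \eqref{eq:decay} yields
\[
  \frac{m(r_+)}{m(\omega_n)}\le t^\eps+o(1)
  \qquad\text{and}\qquad
  \frac{m(r_-)}{m(\omega_n)}\ge t^{-\eps}-o(1).
\]
As $t$ can be arbitrarily small, these ratios tend to $0$ and $\infty$,
respectively. The first fraction in \eqref{eq:root} is bounded away from $0$ and
$\infty$, so \eqref{eq:goal} follows. \qed

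\subsection{Proof of Proposition~\ref{prop:exact}: The exact condition}
The proof above used Assumption~\ref{ass:2} only to obtain \eqref{eq:small}
along subsequences on which $\omega_n$ is bounded. So the condition is
sufficient.

Suppose that it fails. Then there are $L<\infty$ and $t,c\in(0,1)$ such that
$\omega_n\le L$ and $\P(M_n>t\lambda_n)\ge c$ along some subsequence. For these
$n$, a union bound gives $\P(W>t\lambda_n)\ge c/n$. The number of vertices of
weight above $t\lambda_n$ therefore stochastically dominates a
$\mathrm{Bin}(n,c/n)$ variable. Given the weights, pairs of such vertices are
adjacent independently, each with probability at least $t^2$. Hence, for any
fixed integer $k>L+\eps$, along this subsequence
\[
  \liminf\P(\omega(G_n)\ge k)\ge\P\bigl(\mathrm{Poi}(c)\ge k\bigr)\,t^{k(k-1)}>0 .
\]
Since $k>\omega_n+\eps$, the conclusion \eqref{eq:main} fails. \qed

\end{document}
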